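# A short proof of the Li–Liu annihilation formula for the antipode

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finite-dimensional Hopf algebra of Loewy length $L\ge2$ whose coradical is a Hopf subalgebra of exponent $N$. Li and Liu proved that $(S^{2N}-\mathrm{id})^{L-1}=0$. We give a one-page proof, valid directly over any field, based on one identity for the adjoint action. It uses neither finite dimension nor cosemisimplicity, so it applies to any Hopf subalgebra of finite exponent in any Hopf algebra.

## 1. Introduction

Throughout, $H$ is a Hopf algebra over an arbitrary field, with antipode $S$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, omitting the summation sign. The coradical filtration is $H_0\subseteq H_1\subseteq\cdots$. When $H$ is finite-dimensional, its *Loewy length* is the least $L$ with $H_{L-1}=H$.

Following Etingof and Gelaki [EG], the *exponent* $\exp(K)$ of a Hopf algebra $K$ with bijective antipode is the least $N\ge1$ such that

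$$
a_{(1)}\,S^{-2}(a_{(2)})\cdots S^{-2N+2}(a_{(N)})=\varepsilon(a)1\qquad\text{for all }a\in K. \tag{1}
$$

Our aim is a simple proof of the following theorem.

**Theorem A** (Li–Liu [LL, Theorem 3.1]). *Let $H$ be a finite-dimensional Hopf algebra with the dual Chevalley property, meaning that $H_0$ is a Hopf subalgebra. Let $N=\exp(H_0)<\infty$, and let $L$ be the Loewy length of $H$. If $L\geq 2$, then*

$$(S^{2N}-\mathrm{id})^{L-1}=0.$$

*If $L=1$, then $S^{2N}=\mathrm{id}$.*

The case $L=1$ is not stated separately in [LL], but the formula must be read this way, since a zeroth power is not zero.

As noted in [LL], the condition $N<\infty$ is automatic. A finite-dimensional Hopf algebra has finite exponent if the characteristic is positive, or if it is semisimple and cosemisimple [EG, 4.10 and 4.3]. In characteristic zero, a finite-dimensional cosemisimple Hopf algebra is semisimple [LR]. These facts play no part in our proof of the formula.

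### Previous work

Taft and Wilson [TW] proved Theorem A for pointed $H$. Gilmartin [G] observed that their argument covers infinite-dimensional pointed Hopf algebras, and refined the constant $N$ in the pointed case.

The only earlier proof of the full theorem known to me is that of [LL]. It extends scalars to an algebraically closed field and decomposes $H_1$ using coradical orthonormal idempotents and the Li–Zhu structure theorem for primitive matrices [LZ]. It then expands $S^{2N}$ on such a matrix as a sum over $2N$ indices, and evaluates this sum using the exponent of $(H_0^*)^{\mathrm{op}}$. The matrix method has since been developed for other purposes, for instance in [HKL].

### What is new

We replace all of that machinery by identity (4) below and a single substitution into it. The resulting proof also gives a stronger statement. For $n\geq1$ put

$$
Q_n(h)=S^{2n-2}(h_{(1)})\,S^{2n-4}(h_{(2)})\cdots S^2(h_{(n-1)})\,h_{(n)} .
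$$

Thus $Q_1=\mathrm{id}$ and $Q_{n+1}(h)=S^{2n}(h_{(1)})Q_n(h_{(2)})$. Applying the algebra map $S^{2N-2}$ to (1) gives $Q_N(a)=\varepsilon(a)1$.

For a Hopf subalgebra $K\subseteq H$, define

$$
K_0=K,\qquad K_n=\Delta^{-1}(K\otimes H+H\otimes K_{n-1})\quad(n\ge1).
$$

When $K=H_0$, this is the coradical filtration.

**Theorem B.** *Let $H$ be any Hopf algebra and $K$ any Hopf subalgebra. Suppose that $N\ge1$ satisfies $Q_N(a)=\varepsilon(a)1$ for all $a\in K$. Then:*

1. *$S^{2N}$ is the identity on $K_1$.*
2. *$(S^{2N}-\mathrm{id})(K_n)\subseteq K_{n-1}$ for all $n\ge1$.*

*Consequently, $(S^{2N}-\mathrm{id})^n(K_n)=0$ for all $n\ge1$.*

Theorem A is the case $K=H_0$, $N=\exp(H_0)$ and $n=\max(1,L-1)$.

## 2. Standard facts

We use the fact that $S$ reverses products and coproducts, so that $S^2$ is a bialgebra endomorphism. The right adjoint action

$$x\triangleleft a=S(a_{(1)})\,x\,a_{(2)}$$

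satisfies

$$(x\triangleleft a)\triangleleft b=x\triangleleft(ab),\qquad x\triangleleft1=x,\qquad 1\triangleleft a=\varepsilon(a)1.$$

Let $\pi:H\to H/K$ be the quotient map of vector spaces, and let $\Delta_n:H\to H^{\otimes n}$ be the iterated coproduct. The spaces $K_n$ increase with $n$ and satisfy

$$
K_{n-1}=\ker(\pi^{\otimes n}\circ\Delta_n), \tag{2}
$$

$$
\Delta(K_n)\subseteq\sum_{i=0}^nK_i\otimes K_{n-i}. \tag{3}
$$

These are the basic properties of the wedge powers of a subcoalgebra in any coalgebra [Sw, §§9.0–9.1]. For the coradical filtration, see also [M, §5.2]. No other result is quoted in the proof.

## 3. The proof

**Lemma.** *In any Hopf algebra, for all $h$ and all $n\ge1$,*

$$
h=S^{2n}(h_{(1)})\triangleleft Q_n(h_{(2)}). \tag{4}
$$

*Proof.* For $n=1$, the right side is

$$
S(h_{(2)})\,S^2(h_{(1)})\,h_{(3)}=S\big(S(h_{(1)})h_{(2)}\big)\,h_{(3)}=h .
$$

Applied to the element $S^{2n}(h)$, this case gives $S^{2n}(h)=S^{2n+2}(h_{(1)})\triangleleft S^{2n}(h_{(2)})$. Substituting this into (4) for $n$ yields

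$$
h=S^{2n+2}(h_{(1)})\triangleleft\big(S^{2n}(h_{(2)})\,Q_n(h_{(3)})\big),
$$

which is (4) for $n+1$. ∎

**Proof of Theorem B.** Let $\varphi=S^{2N}$, a bialgebra endomorphism of $H$, and put

$$
P=\{x\in H:\ \Delta(x)-1\otimes x\in H\otimes K\}.
$$

Note that $K\subseteq P$.

*Step 1: $\varphi$ fixes every element of $P$.* Write $\Delta(x)=1\otimes x+\sum_i y_i\otimes a_i$ with $a_i\in K$. By (4), the hypothesis on $K$, and the equality $\varepsilon\circ Q_N=\varepsilon$,

$$
x=1\triangleleft Q_N(x)+\sum_i\varphi(y_i)\triangleleft Q_N(a_i)
=\varepsilon(x)1+\sum_i\varphi(y_i)\,\varepsilon(a_i)=\varphi(x).
$$

The last equality is $\varphi$ applied to the counit axiom.

*Step 2: $\varphi$ fixes every element of $K_1$.* Since $\Delta$ is multiplicative, $KK_1\subseteq K_1$. Hence $M=K_1/K$ is a left $K$-module. By (3), it is also a left $K$-comodule, with coaction

$$\lambda(\pi(h))=h_{(1)}\otimes\pi(h_{(2)}).$$

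Write $\lambda(m)=m_{(-1)}\otimes m_{(0)}$, and set $E(m)=S(m_{(-1)})m_{(0)}$. Since $\lambda(am)=\Delta(a)\lambda(m)$ for $a\in K$, the antipode axioms give

$$
\lambda(E(m))=S(m_{(-2)})m_{(-1)}\otimes S(m_{(-3)})m_{(0)}=1\otimes E(m),
\qquad m=m_{(-1)}E(m_{(0)}).
$$

So $M$ is generated as a $K$-module by classes $\pi(x)$ satisfying $\lambda(\pi(x))=1\otimes\pi(x)$. This condition says exactly that $x\in P$. Therefore $K_1\subseteq K+KP$. The algebra map $\varphi$ fixes $K$ and $P$ pointwise by Step 1, which proves assertion 1.

*Step 3: $\varphi-\mathrm{id}$ lowers the filtration.* Let $h\in K_n$ with $n\geq1$. By (3),

$$
\Delta_n(h)\in\sum_{i_1+\dots+i_n=n}K_{i_1}\otimes\dots\otimes K_{i_n}.
$$

By Step 2, $\varphi^{\otimes n}-\mathrm{id}$ kills the summand $K_1^{\otimes n}$. Every other summand has a factor $K_0=K$, which $\varphi$ preserves and $\pi$ kills. Hence

$$
\pi^{\otimes n}\Delta_n\big(\varphi(h)-h\big)=\pi^{\otimes n}(\varphi^{\otimes n}-\mathrm{id})\Delta_n(h)=0 .
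$$

By (2), $\varphi(h)-h\in K_{n-1}$, which proves assertion 2.

Finally, $(\varphi-\mathrm{id})^{n-1}$ maps $K_n$ into $K_1$, and $\varphi-\mathrm{id}$ kills $K_1$. This proves Theorem B, and with it Theorem A. ∎

## 4. A consequence and an example

In positive characteristic, Theorem B extends the formula to every finite-dimensional Hopf algebra. The coradical is replaced by the subalgebra it generates, the *Hopf coradical* of Andruskiewitsch and Cuadra [AC].

**Corollary.** *Let $H$ be any finite-dimensional Hopf algebra in characteristic $p>0$, of Loewy length $L\ge2$. Let $K$ be the subalgebra generated by $H_0$. Then $K$ is a Hopf subalgebra of finite exponent $N$, and*

$$(S^{2N}-\mathrm{id})^{L-1}=0.$$

*In particular, $S^{2Np^m}=\mathrm{id}$ whenever $p^m\ge L-1$.*

*Proof.* The antipode of $H$ is bijective, so it permutes the simple subcoalgebras. Thus $K$ is generated by an $S$-stable subcoalgebra and is a Hopf subalgebra. Its exponent is finite by [EG, 4.10], recalled in Section 1.

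Induction gives $H_n\subseteq K_n$, so $K_{L-1}=H$, and Theorem B applies. The last assertion follows from $S^{2Np^m}-\mathrm{id}=(S^{2N}-\mathrm{id})^{p^m}$. ∎

**Example.** In assertion 1 of Theorem B, $K_1$ cannot be replaced by $K_2$. Taft and Wilson constructed a Hopf algebra of dimension $p^3$ in characteristic $p\geq3$ whose coradical is the ground field, so that $N=1$ (see [G, Example 5.4]). It contains nonzero primitive elements $X,Y$ with $XY-YX=X$, and an element $Z\in H_2$ with

$$\Delta(Z)=1\otimes Z+X\otimes Y+Z\otimes1.$$

Here $Q_n(Y)=nY$ and $X\triangleleft Y=X$, so (4) reads $Z=nX+S^{2n}(Z)$. This recovers the known formula $S^{2n}(Z)=Z-nX$. In particular, $S^2(Z)\ne Z$.

## 5. Comparison with the earlier proof, and credit

The outline is that of [TW] and [LL]: treat special elements, then the first filtration layer, then the higher layers. Step 2 is the generation half of the fundamental theorem of Hopf modules [LS], which [LL, Proposition 3.9] also applies to $H_1/H_0$. Step 3 is a direct proof of a form of [TW, Proposition 4]. Both results are quoted in [LL], while the parts we need are proved above.

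The simplification lies in the treatment of the special elements, which takes up most of the earlier proof. The table uses the numbering of the arXiv version of [LL].

| Ingredient of [LL] | In this proof |
|---|---|
| Coradical orthonormal idempotents (§2.3) | Not needed; $P$ is defined directly |
| Multiplicative and primitive matrices, and the structure theorem of [LZ] (§2.4) | Not needed |
| Matrix formula for $S^{2n}$ with $2n$ summation indices (Lemmas 3.4 and 3.5) | Identity (4) |
| Evaluation of that sum, using invariance of the exponent under duals and opposites (Lemma 3.6) | The definition of the exponent |
| $S^{2N}=\mathrm{id}$ on $H_0$, via the Drinfeld double (Corollary 2.2) | Contained in Step 1, since $K\subseteq P$ |
| Extension of scalars, and its effect on the coradical, filtration and exponent (Lemma 3.12) | Not needed |

The case $n=1$ of (4) is an elementary form of a familiar fact: the Drinfeld element acts on the adjoint Yetter–Drinfeld module $H$ by $S^{\pm2}$, with the sign depending on conventions. Its iteration is modelled on the link between twisted Sweedler powers and powers of the Drinfeld element in [EG], and on Kashina's related work on antipodes [Ka].

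The new observation is that (4) can be evaluated on $P$ without knowing $Q_N$ outside $K$. The only unknown value, $Q_N(x)$, acts on the element $1$, so only its counit matters. This gives $S^{2N}(x)=x$ exactly, rather than modulo $K$, and hence the power $L-1$ rather than $L$ in every characteristic.
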